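\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\1}{\mathbf 1}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[Jump processes with position-dependent cones]{Heat kernel estimates for symmetric jump processes with position-dependent cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two-sided heat kernel bounds for symmetric pure jump processes in $\R^d$ whose jump kernel is comparable to $(\1_{\cV(x)}(y-x)+\1_{\cV(y)}(x-y))|x-y|^{-d-\alpha}$, where $\cV(x)$ is a union of symmetric cones that depends measurably on $x$. If $\cV$ takes finitely many values, the bounds match up to a constant factor. The case of constant $\cV$ is a theorem of Kang. For arbitrary $\cV$ the bounds match up to a constant factor and a dilation of time. The dilation cannot be removed, even for a single cone whose axis is smooth and almost constant.
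\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
The transition density $p(t,x,y)$ of a Markov process, or heat kernel, is the fundamental solution of the parabolic equation given by its generator. Formulas for it are rare, so one looks for two-sided bounds that survive bounded measurable changes of the coefficients. For uniformly elliptic operators in divergence form these are Aronson's Gaussian bounds \cite{Ar}, whose two sides differ by a constant factor and a dilation of time. For symmetric jump processes with jump kernel comparable to $|x-y|^{-d-\alpha}$, $0<\alpha<2$, Chen and Kumagai \cite{CK03} proved that $p(t,x,y)\asymp t^{-d/\alpha}(1\wedge t|x-y|^{-\alpha})^{1+d/\alpha}$.

\medskip

If only some directions are allowed, several jumps may be needed to go from $x$ to $y$, and the heat kernel reflects this. Jumps parallel to the coordinate axes are treated in \cite{Xu,KKK}. The closest work to ours is that of Kang \cite{Ka}. For a jump kernel comparable to $\1_\cV(x-y)|x-y|^{-d-\alpha}$, where $\cV$ is a fixed finite union of symmetric cones, \cite[Theorem 1.1]{Ka} states that
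\begin{equation}\label{kang}
p(t,x,y)\asymp t^{-d/\alpha}\Big(1\wedge\frac{t}{|x-y|^\alpha}\Big)^{1+d/\alpha}\Big(1\wedge\frac{t}{\dist(y-x,\cV)^\alpha}\Big).
\end{equation}

\medskip

In these results the allowed directions are the same at every point. Bux, Kassmann and Schulze \cite{BKS}, motivated in part by the Boltzmann equation \cite{IS}, considered cones that vary measurably from point to point. They proved that the Dirichlet form is comparable to that of the isotropic stable process, and in their introduction they raised the problem of sharp pointwise heat kernel bounds. Further comparability results for forms are in \cite{CS,BH}.

\medskip

In this article we extend Kang's theorem to arbitrary measurable fields of cones. The most desirable statement would be a bound that is sharp up to a constant factor and depends only on the field. We prove it for fields with finitely many values, and we show that it is false in general. For general fields we prove a bound of Aronson's type instead.

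\subsection{Setup and main results}
Let $d\ge2$, $\alpha\in(0,2)$ and $\theta\in(0,\pi/2)$. For a unit vector $\lambda$ put
\[
\Gamma^+(\lambda):=\{z\in\R^d:\lambda\cdot z>|z|\cos\theta\},\qquad \Gamma(\lambda):=\Gamma^+(\lambda)\cup\Gamma^+(-\lambda).
\]
A \emph{cone field} is a family of sets
\[
\cV(x)=\bigcup_{i\ge1}\Gamma(\lambda_i(x)),\qquad x\in\R^d,
\]
where the $\lambda_i$ are Borel maps into the unit sphere, not necessarily distinct. A wider cone is a countable union of cones of aperture $\theta$, so the sets in \cite{Ka} are constant cone fields. We call $\cV$ \emph{$r$-valued} if $\R^d$ is a disjoint union of $r$ Borel sets on each of which $\cV$ is constant. Define
\[
J^\cV(x,y):=\frac{\1_{\cV(x)}(y-x)+\1_{\cV(y)}(x-y)}{|x-y|^{d+\alpha}}.
\]
Let $\kappa\ge1$ and let $J$ be a symmetric Borel function with
\begin{equation}\label{J}
\kappa^{-1}J^\cV(x,y)\le J(x,y)\le\kappa J^\cV(x,y).
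\end{equation}
Some results need only the weaker condition
\begin{equation}\label{Jw}
\kappa^{-1}J^\cV(x,y)\le J(x,y)\le 2\kappa|x-y|^{-d-\alpha}.
\end{equation}
Under \eqref{Jw}, the Dirichlet form
\[
\cE(f,f):=\frac12\iint(f(x)-f(y))^2J(x,y)\rd x\rd y,\qquad \cF:=\{f\in L^2(\R^d):\cE(f,f)<\infty\},
\]
generates a conservative Feller process $X$ with a continuous transition density $p(t,x,y)$; see Proposition~\ref{p:basic}.

Our bounds are built from one kernel for short motion and one for long jumps:
\[
g_t(x,y):=\frac{\1_{\{|x-y|<t^{1/\alpha}\}}}{t\,|x-y|^{d-\alpha}},\qquad
j_t(x,y):=tJ^\cV(x,y)\1_{\{|x-y|>t^{1/\alpha}\}}.
\]
Products of kernels always denote composition, $(fh)(x,y)=\int f(x,z)h(z,y)\rd z$. Let $n_0$ be the least integer larger than $d/\alpha$, and set
\begin{equation}\label{defq}
q^{(n)}_t:=g_t\,(g_t+j_tg_t)^{n-1},\qquad H_\eps(t,x,y):=\sum_{n\ge n_0}\eps^nq^{(n)}_{t/n}(x,y).
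\end{equation}
Thus $q^{(n)}_t$ is an explicit integral over chains with fewer than $n$ long jumps. It depends on $\cV$ but not on $J$.

\begin{theorem}\label{t:main}
Let $\cV$ be a cone field and let $J$ satisfy \eqref{J}.
\begin{itemize}
\item[(i)] If $\cV$ is $r$-valued, there are $N=N(d,\alpha,\theta,r)$ and $C=C(d,\alpha,\theta,\kappa,r)$ such that for all $t>0$ and $x,y\in\R^d$,
\[
C^{-1}q_t^{(N)}(x,y)\le p(t,x,y)\le Cq_t^{(N)}(x,y).
\]
\item[(ii)] For arbitrary $\cV$ there are $\eps\in(0,1)$ and $A,C\ge1$, depending only on $d,\alpha,\theta,\kappa$, such that for all $t>0$ and $x,y\in\R^d$,
\[
H_\eps(t,x,y)\le p(t,x,y)\le CH_\eps(At,x,y).
\]
\end{itemize}
\end{theorem}

\begin{corollary}
Let $p$ and $p'$ be the heat kernels of two jump kernels satisfying \eqref{J} with the same $\cV$ and $\kappa$. Then $p(t,x,y)\le Cp'(At,x,y)$. If $\cV$ takes finitely many values, then $p\asymp p'$.
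\end{corollary}

The next theorem shows that the time dilation is necessary, and that \eqref{J} cannot be relaxed to \eqref{Jw}.

\begin{theorem}\label{t:counter}
Let $d\ge2$, $\alpha\in(0,2)$ and $\theta\in(0,\pi/2)$.
\begin{itemize}
\item[(i)] For every $b>0$ there is a smooth unit vector field $\lambda$ with $|\lambda-e_1|\le b$ such that, for $\cV(x)=\Gamma(\lambda(x))$ and $J=J^\cV$,
\[
\sup_{t,x,y}\frac{p(2t,x,y)}{p(t,x,y)}=\infty .
\]
In other words, the heat kernels of $J$ and $2J$ are not comparable.
\item[(ii)] There are two comparable jump kernels, both satisfying \eqref{Jw} with $\cV\equiv\Gamma(e_1)$, whose heat kernels satisfy $\sup_{t,x,y}p(t,x,y)/p'(At,x,y)=\infty$ for every $A>0$.
\end{itemize}
\end{theorem}

We also give bounds in closed form. Put
\[
N_0:=2+\Big\lfloor\frac{\log\sin\theta}{\log\cos\theta}\Big\rfloor,\qquad D(x,y):=\inf\{|x-z|+|y-w|:J(z,w)>0\}.
\]

\begin{theorem}\label{t:closed}
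Suppose that \eqref{Jw} holds.
\begin{itemize}
\item[(i)] There is $C=C(d,\alpha,\theta,\kappa)$ such that for all $t>0$ and $x,y\in\R^d$,
\begin{align*}
&C^{-1}t^{-d/\alpha}\Big(1\wedge\frac t{|x-y|^\alpha}\Big)^{N_0+d/\alpha}\\
&\qquad\le p(t,x,y)\le Ct^{-d/\alpha}\Big(1\wedge\frac t{|x-y|^\alpha}\Big)^{1+d/\alpha}\Big(1\wedge\frac t{D(x,y)^\alpha}\Big).
\end{align*}
\item[(ii)] If $d=2$, then $N_0$ can be replaced by $2$. If $d\ge2$, $\cV$ is constant and \eqref{J} holds, then $p$ is comparable to the upper bound in \textup{(i)}, which is \eqref{kang}.
\item[(iii)] If $d\ge4$, any exponent that can replace $N_0$ for all cone fields is at least
\[
\frac\pi{2\theta}\vee\Big(\frac1{\sin^2\theta}\wedge\Big\lfloor\frac d2\Big\rfloor\Big).
\]
\end{itemize}
\end{theorem}

By \eqref{kang}, the exponent $2$ in the plane is optimal. As $\theta\to0$ we have $N_0\sim2\theta^{-2}\log(1/\theta)$, so by (iii) $N_0$ is optimal among dimension-free exponents up to the logarithm. We do not determine the best exponent for a fixed $d\ge3$ and small $\theta$, nor the least $N$ in Theorem~\ref{t:main}(i).

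\medskip

We split paths at their long jumps, in the spirit of Meyer's decomposition as used in \cite{BGK,Ka}. Two observations then give Theorem~\ref{t:main}. First, a jump through a cone is insensitive to the position of the endpoint that is not the vertex. This gains a small factor for every second jump, which lets a dilation of time absorb the constants. Second, if there are only finitely many cones, every long chain of jumps contains a block that can be shortened.

Section~\ref{s:aux} contains rough bounds and the geometry of cones. Upper bounds are proved in Section~\ref{s:upper} and lower bounds in Section~\ref{s:lower}, which ends with the proofs of Theorems~\ref{t:main} and~\ref{t:closed}(i),(ii). The counterexamples are in Section~\ref{s:ex}.

\subsection*{Notation}
The constants $c,C>0$ may change from line to line. They depend only on $d,\alpha,\theta,\kappa$ unless we say otherwise, and $f\asymp h$ means $ch\le f\le Ch$. We write $a\wedge b$ and $a\vee b$ for the minimum and maximum, $B(x,r)$ for open balls and $\tau_U$ for exit times. We put $p_t=p(t,\cdot,\cdot)$ and $\chi_r(x,y)=\1_{\{|x-y|<r\}}$. Inequalities involving densities of $X$ on an event hold for every $x$ and almost every $y$; this meaning is preserved by composition.

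\section{Rough upper bounds and auxiliary results}\label{s:aux}

In this section we assume only \eqref{Jw}. The first proposition collects known facts.

\begin{proposition}\label{p:basic}
The form $(\cE,\cF)$ is regular. It generates a conservative Feller process with a continuous symmetric density, and
\begin{align}
p(t,x,y)&\le C\big(t^{-d/\alpha}\wedge t|x-y|^{-d-\alpha}\big),\label{uhk}\\
\bP^x(\tau_{B(x,r)}\le t)&\le Ctr^{-\alpha},\label{exit}\\
p(t,x,y)&\ge ct^{-d/\alpha}\quad\text{if }|x-y|<ct^{1/\alpha}.\label{ndl}
\end{align}
\end{proposition}

\begin{proof}
By \cite[Theorem 1.1]{BKS}, applied to the cones $\Gamma(\lambda_1(x))$, for every ball $B$ and $f\in L^2(B)$,
\[
\iint_{B\times B}(f(x)-f(y))^2J(x,y)\rd x\rd y\asymp\iint_{B\times B}\frac{(f(x)-f(y))^2}{|x-y|^{d+\alpha}}\rd x\rd y.
\]
Hence $\cF=H^{\alpha/2}(\R^d)$, the form is regular, and the Nash inequality of order $\alpha$ holds. This comparability and the upper bound on $J$ give conditions $(\mathrm K_1)$--$(\mathrm K_3)$ of \cite{FK}. So bounded solutions of the heat equation satisfy the interior H\"older estimate of \cite[Theorem 1.2]{FK}, uniformly over all scales. The process is conservative since $\sup_x\int(1\wedge|x-y|^2)J(x,y)\rd y<\infty$; see \cite{GHM}. The remaining assertions are \cite[Proposition 2.2, Remark 2.3, Theorem 2.5, Proposition 4.1]{Ka}, whose proofs use only these facts and the upper bound on $J$.
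\end{proof}

The scaling $(t,x)\mapsto(t/\rho^\alpha,x/\rho)$ preserves \eqref{J}, \eqref{Jw} and the number of values of $\cV$. The kernels $p_t$, $g_t$, $j_t$ and $q_t^{(n)}$ all scale as densities. We therefore mostly work at unit scale, and write $g=g_1$, $j=j_1$ and $q^{(n)}=q^{(n)}_1$. Then $j=K+K^*$, where
\[
K(x,y):=\frac{\1_{\cV(x)}(y-x)}{|x-y|^{d+\alpha}}\1_{\{|x-y|>1\}},\qquad K^*(x,y):=K(y,x).
\]
A \emph{word of length $n$} is a product $gA_1g\cdots A_{n-1}g$ with $A_l\in\{I,K,K^*\}$, where $I$ is the identity. The kernel $q^{(n)}$ is the sum of the $3^{n-1}$ words of length $n$.

Integrating over balls of radius $r/4$ along a segment, and using $g\ge\chi_1$, gives
\begin{equation}\label{chain}
\chi_r^k\ge(cr^d)^{k-1}\chi_{kr/2},\qquad \chi_{k/2}\le C^kg^k\qquad(k\ge1).
\end{equation}
By Young's inequality, $g^n$ is continuous and $g^n\le C^n\chi_n$ for $n\ge n_0$. A word containing $K$ or $K^*$ is a bounded kernel composed with $g$. Hence
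\begin{equation}\label{cont}
\int q^{(n)}(x,y)\rd y\le C^n,\quad\text{and for $n\ge n_0$, }\ q^{(n)}\le C^n\text{ and $q^{(n)}(x,\cdot)$ is continuous.}
\end{equation}

Call a jump \emph{long} if its length exceeds $1$, and put $\bar J(x,y)=J(x,y)\1_{\{|x-y|>1\}}$. Let $T$ be the time of the first long jump, and let $u_s(x,y)$ be the density of $\bP^x(X_s\in\mathrm dy,\ s<T)$. Then $u_s\le p_s$ and $u_{s+s'}=u_su_{s'}$. By the L\'evy system formula \cite[Appendix A]{CK08}, the triple $(T,X_{T-},X_T)$ has density $u_s(x,z)\bar J(z,w)$ under $\bP^x$. The strong Markov property gives
\begin{align}
p_t&=u_t+\int_0^tu_s\bar Jp_{t-s}\rd s,\label{first}\\
p_t&=\sum_{m\ge0}\ \int_{s_0+\dots+s_m=t}u_{s_0}\bar Ju_{s_1}\cdots\bar Ju_{s_m}.\label{dyson}
\end{align}
The last integral is taken with respect to any $m$ of the variables $s_l>0$. It is the density of $X_t$ on the event that there are exactly $m$ long jumps. Restricting the increments in its factors restricts this event accordingly.

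\begin{lemma}\label{l:u}
\begin{itemize}
\item[(i)] There is $C_0\ge1$ such that, for $M>C_0$ and $\delta:=(C_0/M)^{1/3}$,
\[
e^{-Ms}u_s(x,y)\le\delta^{|x-y|}\qquad\text{if }s>0,\ |x-y|\ge1 .
\]
\item[(ii)] For each $s_*\in(0,1)$ there are $a,c\in(0,1)$, depending on $s_*$, such that $u_s\ge c\chi_a$ for $s\in[s_*,1]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\sigma_0=0$ and let $\sigma_{k+1}$ be the first exit time from $B(X_{\sigma_k},1)$ after $\sigma_k$. By \eqref{exit} and the strong Markov property, $\E^xe^{-M\sigma_k}\le(C/M)^k$. On $\{s<T\}$ the path stays within distance $2k$ of $x$ up to time $\sigma_k\wedge s$. So if moreover $|X_s-x|\ge2k+1$, then $\sigma_k<s$ and $|X_s-X_{\sigma_k}|\ge1$. For $2k+1\le|x-y|<2k+3$, the strong Markov property at $\sigma_k$ and \eqref{uhk} give
\[
e^{-Ms}u_s(x,y)\le\E^x[e^{-M\sigma_k}]\,\sup_{r>0}Cre^{-Mr}\le(C_0/M)^{k+1}.
\]
Finally, $k+1\ge|x-y|/3$.

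(ii) Since $\bar J\le2\kappa$ and $p$ is symmetric, \eqref{first} gives $u_s\ge p_s-2\kappa s$. Hence $u_s$ satisfies \eqref{ndl} for small $s$. Now use the semigroup property and \eqref{chain}.
\end{proof}

\begin{lemma}\label{l:one}
Let $0<D\le|x-y|$, $a\ge0$, and let $S,S'$ be Borel sets. Suppose that $J(z,w)\le a\1_S(z)\1_{S'}(w)|z-w|^{-d-\alpha}$ on $B(x,D)\times B(y,D)$. Then for all $t>0$,
\[
p(t,x,y)\le\frac C{|x-y|^{d+\alpha}}\Big(\frac{t^2}{D^\alpha}+a\int_0^t\bP^x(X_s\in S)\,\bP^y(X_{t-s}\in S')\rd s\Big).
\]
\end{lemma}

\begin{proof}
By scaling we may assume $|x-y|=7$. Let $|y'-y|<1\wedge(D/2)$. Lemma~\ref{l:u}(i) with $M=1/t$ for small $t$, and \eqref{uhk} for the other $t$, give $u_t(x,y')\le Ct^2$.

The second term of \eqref{first} is at most
\[
\int_0^t\iint p_s(x,z)\bar J(z,w)p_{t-s}(y',w)\rd z\rd w\rd s .
\]
By \eqref{exit} and $\bar J\le2\kappa$, the part where $z\notin B(x,D)$ or $w\notin B(y,D)$ is at most $Ct^2D^{-\alpha}$. The rest is at most $a\int_0^t\bP^x(X_s\in S)\bP^{y'}(X_{t-s}\in S')\rd s$. This holds for almost every $y'$, and we let $y'\to y$ using the continuity of $p$ and \eqref{uhk}.
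\end{proof}

We turn to the geometry of cones. The inequalities in the rest of this section hold at every pair of points. A direct computation shows that
\begin{equation}\label{inball}
z\in B(s\lambda,s\sin\theta)\subset\Gamma^+(\lambda)\qquad\text{for }z\in\Gamma^+(\lambda),\ s=|z|/\cos\theta .
\end{equation}
A \emph{bump of radius $\rho$} is a nonnegative kernel $b(x,y)$ that depends only on $|x-y|$, vanishes for $|x-y|\ge\rho$, and has finite mass $\|b\|=\int b(0,y)\rd y>0$.

\begin{lemma}\label{l:smooth}
If $b$ is a bump of radius $\rho$, then
\[
Kb\le C\|b\|K\chi_{\rho+1/2},\qquad bK^*\le C\|b\|\chi_{\rho+1/2}K^*.
\]
In particular, for $\rho=1$ we have $Kb\le C\|b\|Kg^2$ and $bK^*\le C\|b\|g^2K^*$.
\end{lemma}

\begin{proof}
Suppose that $|w-y|<\rho$ and $K(x,w)>0$, say $z=w-x\in\Gamma^+(\lambda)\subset\cV(x)$. Since $\Gamma^+(\lambda)$ is a convex cone, it contains the ball $B(z+\lambda/4,\frac14\sin\theta\cos\theta)$. This ball lies in $B(z,1/2)$, and its points have norm between $|z|$ and $2|z|$. Thus $K\chi_{\rho+1/2}(x,y)\ge cK(x,w)$. Integrating against $b(w,y)\rd w$ proves the first inequality, and the second is its transpose. For the last assertion use $g^2\ge\chi_1^2\ge c\chi_{3/2}$.
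\end{proof}

We have $\sin\theta>(\cos\theta)^{N_0-1}$. Fix $\beta\in(1,1/\cos\theta)$ with $\beta^{N_0-1}\sin\theta>1$. The next lemma is a version for cones of the enlargement of balls used in \cite[Section 3]{CS}.

\begin{lemma}\label{l:ball}
There is $r_*\ge2$ with the following property. Let $r\ge r_*$, let $b$ be a bump of radius $1$, and let $f$ be a function with $f\ge\1_{B(z,r)}$. Then $fbK^*\ge c\|b\|r^{-\alpha}\1_{B(z,\beta r)}$. This remains true if $K^*$ is restricted to jumps of length at most $(1+\beta)r$.
\end{lemma}

\begin{proof}
Fix $\theta'\in(0,\theta)$ with $\beta\cos\theta'<1$. Let $a:=|z-y|<\beta r$, and choose $\lambda=\pm\lambda_1(y)$ with $\lambda\cdot(z-y)\ge0$. If $a\le r/2$, put $w=y+r\lambda/4$. Otherwise choose a unit vector $e$ whose angle with $\lambda$ is at most $\theta'$ and whose angle with $z-y$ is at most $\pi/2-\theta'$, and put $w=y+(a\sin\theta')e$. In the second case $|w-z|\le a\cos\theta'<(\beta\cos\theta')r$.

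In both cases there is $\gamma=\gamma(\theta)>0$ with
\[
B(w,\gamma r)\subset B(z,r)\cap(y+\cV(y))\setminus B(y,\gamma r).
\]
If $\gamma r\ge2$, then on $B(w,\gamma r/2)$ we have $fb\ge\|b\|$ and $K^*(\cdot,y)\ge((1+\beta)r)^{-d-\alpha}$. Integrate over this ball.
\end{proof}

\begin{lemma}\label{l:chain}
Write $R=1+|x-y|$ and $\Delta=1+\dist(y-x,\cV(x))$. There are $A_0,R_0\ge1$ and $c_1\in(0,1)$ such that the following hold for every bump $b$ of radius $1$.
\begin{itemize}
\item[(i)] $K(bK^*)^{N_0-1}(x,y)\ge c\|b\|^{N_0-1}R^{-d-N_0\alpha}$, even if $K$ and $K^*$ are restricted to jumps of length at most $A_0R$.
\item[(ii)] If $\Delta\le c_1R$, then $KbK^*(x,y)\ge c\|b\|R^{-d-\alpha}\Delta^{-\alpha}$.
\item[(iii)] If $d=2$ or $\cV$ is constant, then $KbK^*(x,y)\ge c\|b\|R^{-d-2\alpha}$ for $R\ge R_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix $a$ so large that $a(1-\sin\theta)>1$, $a\sin\theta\ge r_*$ and $a\beta^{N_0-1}\sin\theta>a+1$. Put $z=x+aR\lambda_1(x)$ and $r=aR\sin\theta$. Then $K(x,\cdot)\ge cR^{-d-\alpha}$ on $B(z,r)$, and $y\in B(z,\beta^{N_0-1}r)$. Apply Lemma~\ref{l:ball} $N_0-1$ times.

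(ii) Choose $z\in\Gamma^+(\lambda)\subset\cV(x)$ with $|y-x-z|<\Delta$, and put $r=(r_*\vee(\beta-1)^{-1})\Delta$. If $c_1$ is small, then $R/2\le|z|\le2R$ and $r\le|z|(\frac14\wedge\tan\theta)$. Shrinking the ball in \eqref{inball} towards $z$, we find a ball $B(\zeta,r)\subset\Gamma^+(\lambda)$ that contains $z$. Then $K(x,\cdot)\ge cR^{-d-\alpha}$ on $B(x+\zeta,r)$, and $|y-x-\zeta|<r+\Delta\le\beta r$. Apply Lemma~\ref{l:ball} once.

(iii) The open sets $x+\Gamma(\lambda)$ and $y+\Gamma(\lambda')$ intersect if $d=2$ or $\lambda=\lambda'$. (In the plane, take non-parallel lines in the two cones, neither passing through the other vertex.) A closed ball in the intersection remains there under small changes of $x,y,\lambda,\lambda'$. By compactness and scaling, the intersection contains a ball of radius $c|x-y|$ whose points have distance comparable to $|x-y|$ from both $x$ and $y$. For large $R$, integrate over this ball.
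\end{proof}

\section{Sharp upper bounds}\label{s:upper}

In this section we assume \eqref{J}. If a path has $m$ long jumps in $[0,t]$, they cut it into $m+1$ pieces. Let $D_0,\dots,D_m$ be the lengths of the displacements of these pieces, the long jumps themselves being excluded. The \emph{pattern} of the path is $\ell=(\ell_0,\dots,\ell_m)$ with $\ell_l=\lfloor D_l\rfloor$, and its \emph{weight} is $m+\sum_l\ell_l$. There are $2^k$ patterns of weight $k$. Let $\pi_t^\ell(x,y)$ be the density of $X_t$ on the event that the pattern is $\ell$.

\begin{lemma}\label{l:pattern}
Let $M>C_0$ and $\delta=(C_0/M)^{1/3}$. If $\ell$ has weight $k$ and $n\ge2k+2$, then
\[
\pi_t^\ell\le e^{2Mt}(1+t^{-d/\alpha})\,C^n\delta^{k/3-1}q^{(n)},
\]
where $C$ does not depend on $M$.
\end{lemma}

\begin{proof}
Let $u^h_s(x,y)=u_s(x,y)\1_{\{h\le|x-y|<h+1\}}$. By \eqref{dyson} and $\bar J\le\kappa(K+K^*)$,
\[
\pi_t^\ell\le\kappa^m\sum_{A_1,\dots,A_m\in\{K,K^*\}}\ \sum_{i=0}^m\ \int_{\substack{s_0+\dots+s_m=t\\ s_i\ge t/(m+1)}}u^{\ell_0}_{s_0}A_1u^{\ell_1}_{s_1}\cdots A_mu^{\ell_m}_{s_m}.
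\]
There are at most $C^n$ terms. Fix one and insert the factor $1=e^{2Mt}\prod_le^{-2Ms_l}$. For the $i$-th piece, \eqref{uhk} and Lemma~\ref{l:u}(i) give
\[
e^{-2Ms_i}u_{s_i}^{\ell_i}\le C(m+1)^{d/\alpha}(1+t^{-d/\alpha})\,\delta^{\ell_i}\chi_{\ell_i+1}.
\]
For $l\ne i$ we integrate $s_l$ over $(0,\infty)$. If $\ell_l\ge1$, Lemma~\ref{l:u}(i) and \eqref{chain} bound the result by $\delta^{\ell_l}C^{\ell_l}g^{2\ell_l+2}$. If $\ell_l=0$, the result is at most the bump
\[
b(x,y):=C\chi_1(x,y)\int_0^\infty e^{-2Ms}\big(s^{-d/\alpha}\wedge s|x-y|^{-d-\alpha}\big)\rd s .
\]
Since $d>\alpha$, we have $b\le Cg$. Moreover $\|b\|\le C/M\le C\delta$.

Call the $l$-th piece \emph{free} if it is preceded by $K$ or followed by $K^*$. Every jump makes an adjacent piece free, so at least $m/2$ pieces are free. At a free piece, Lemma~\ref{l:smooth} lets us replace $b$ by $C\delta g^2$. At the other pieces we replace $b$ by $Cg$. Thus every free piece other than the $i$-th yields at least one factor $\delta$. The total power of $\delta$ is at least
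\[
\Big(\sum_l\ell_l\Big)\vee\Big(\frac m2-1\Big)\ge\frac13\sum_l\ell_l+\frac23\Big(\frac m2-1\Big)\ge\frac k3-1 .
\]
The pieces with $l\neq i$ have used $n'\le2k+2-2(\ell_i+1)$ letters $g$. So $\chi_{\ell_i+1}\le C^ng^{n-n'}$ by \eqref{chain}, and the resulting product is a word of length $n$.
\end{proof}

To obtain Theorem~\ref{t:main}(ii), we choose the threshold for long jumps path by path.

\begin{proposition}\label{p:upper}
For every $\eps\in(0,1)$ there are $A,C\ge1$, depending also on $\eps$, such that $p(t,x,y)\le CH_\eps(At,x,y)$ for all $t,x$ and almost all $y$.
\end{proposition}

\begin{proof}
Fix $t$. For $\rho>0$, cut the path on $[0,t]$ at its $m$ jumps longer than $\rho$, and put
\[
L(\rho):=m+\rho^{-1}(D_0+\dots+D_m).
\]
The function $L$ is non-increasing. Indeed, when $\rho$ is raised to $\rho'$, each jump with length in $(\rho,\rho']$ lowers $m$ by one and adds at most $\rho'$ to the sum of the displacements. If $k(\rho)$ is the weight of the pattern of the path rescaled by $\rho$, then
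\begin{equation}\label{kL}
k(\rho)\le L(\rho)\le2k(\rho)+1 .
\end{equation}

Let $M$ be large and $\rho_n=(Mt/n)^{1/\alpha}$. Rescaling by $\rho_n$ turns the time $t$ into $n/M$. Integrating Lemma~\ref{l:pattern} in $y$ and using \eqref{cont} and \eqref{kL}, we get
\[
\bP^x(L(\rho_n)>n)\le C_Me^{2n}\sum_{k\ge(n-1)/2}(C\delta^{1/3})^k .
\]
Here and below $C_M$ depends on $M$ while $C$ does not. For large $M$ the right side tends to $0$ as $n\to\infty$. Hence almost surely there is a least $n\ge1$ with $L(\rho_n)\le n$. For this $n$, monotonicity gives $L(\rho_n)\ge n-1$, and therefore
\[
n/2-1\le k(\rho_n)\le n .
\]

Let $\nu=4\vee n_0$, so that $\nu n\ge2k+2$ whenever $k\le n$. There are at most $2^{n+1}$ patterns of weight at most $n$. We apply Lemma~\ref{l:pattern} with words of length $\nu n$, scale back, and sum over $n$:
\[
p_t\le C_M\sum_{n\ge1}\big(2e^2C^\nu\delta^{1/6}\big)^n\,q^{(\nu n)}_{Mt/n}.
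\]
Choose $M$ so large that $2e^2C^\nu\delta^{1/6}\le\eps^\nu$. The sum is then at most $H_\eps(\nu Mt,\cdot,\cdot)$.
\end{proof}

The next proposition is the key to Theorem~\ref{t:main}(i).

\begin{proposition}\label{p:reduce}
Let $\cV$ be $r$-valued, $h:=N_0+n_0$ and $N:=(2h)^{2r+2}$. Then $q^{(N+1)}\le Cq^{(N)}$, where $C$ depends also on $r$.
\end{proposition}

\begin{proof}
Let $\cV$ be constant on the sets $E_1,\dots,E_r$ of a Borel partition, and put $K_i(x,y)=\1_{E_i}(x)K(x,y)$. Then $q^{(N+1)}$ is the sum of the products
\[
gA_1gA_2\cdots A_Ng,\qquad A_l\in\{I,K_1,\dots,K_r,K_1^*,\dots,K_r^*\}.
\]
Fix one product and write it as an integral over chains of points. Given a chain, the \emph{size} of $A_l$ is the length of the corresponding jump, or $1$ if $A_l=I$. A \emph{block} is a string of consecutive letters $A_l$. Let $\eta\in(0,1)$ be a small number, fixed in Step 2. We consider three kinds of blocks.
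\begin{itemize}
\item[(A)] At least $h$ sizes in the block are at least $\eta^h$ times the largest one.
\item[(B)] The block has at least three letters and begins with some $K_i$. Moreover, one of its letters equal to this $K_i$, possibly the first, has size more than $1/\eta$ times every other size in the block.
\item[(B$^*$)] The same as (B), with ``ends'' for ``begins'' and $K_i^*$ for $K_i$.
\end{itemize}

\smallskip\noindent
\emph{Step 1: every chain has a block of one of these kinds.} Suppose not, and take any block with $L\ge4h$ letters. Arrange its sizes as $\sigma_1\ge\sigma_2\ge\cdots$. Since (A) fails, $\sigma_{a+1}<\eta\sigma_a$ for some $a<h$. Call the $a$ largest letters \emph{big}; none of them is $I$. The other letters form at most $h$ runs, so one run has at least $L/h-1\ge3$ letters. This run is adjacent to a big letter. Reversing the word and transposing its letters exchanges (B) and (B$^*$), so we may assume that this big letter follows the run.

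The big letter is not any $K_i^*$, since otherwise it would form a block of kind (B$^*$) with the run. So it is some $K_i$. As there is no block of kind (B), no letter of the run except possibly the last equals $K_i$. Deleting that last letter leaves a sub-block with at least $L/h-2\ge L/(2h)$ letters. It does not contain $K_i$, although the original block did.

Starting from $L=N$, we can repeat this $2r+1$ times. Each repetition removes one of the $2r$ symbols $K_i,K_i^*$, which is impossible.

\smallskip\noindent
\emph{Step 2: such a block can be shortened.} The kind of a block depends only on the increments inside it. Consider the kernel $A_lg\cdots gA_{l'}$ of a block, with its integral restricted to one kind. Call it $Q(v,w)$, and put $R=1+|v-w|$. The largest size in the block is at least $R/(2N)$.

We use two simple facts. A letter restricted to sizes at least $\sigma$ has mass at most $C\sigma^{-\alpha}$; this is also true for $I$. Further, we may bound the kernel of one jump by its supremum and then integrate all other increments freely.

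For kind (A), if all letters are $I$, then $Q\le g^{l'-l}\le C\chi_N$ because $l'-l\ge n_0$. Otherwise the largest letter is a jump, whose kernel is at most $CR^{-d-\alpha}$, and at least $N_0-1$ other letters have size at least $\eta^hR/(2N)$. In both cases Lemma~\ref{l:chain}(i) gives
\[
Q(v,w)\le CR^{-d-N_0\alpha}\le C\,K(gK^*)^{N_0-1}(v,w).
\]

For kind (B), both $v$ and the starting point of the dominating jump lie in $E_i$. Hence the increment $z$ of that jump belongs to $\cV(v)$. If $\sigma$ is the largest of the other sizes, then
\[
\Delta:=1+\dist(w-v,\cV(v))\le1+|w-v-z|\le2N\sigma\le2N\eta|z|.
\]
Take $\eta=c_1/(4N)$. Then $|z|/2\le R\le2|z|$. So $Q(v,w)=0$ unless $\Delta\le c_1R$, and in that case Lemma~\ref{l:chain}(ii) gives
\[
Q(v,w)\le CR^{-d-\alpha}\Delta^{-\alpha}\le C\,KgK^*(v,w).
\]
For kind (B$^*$), transposition gives the same bound $Q\le CKgK^*$.

\smallskip\noindent
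\emph{Step 3.} In each case the block has been replaced by one with fewer letters that contains $K$. Sum over the possible positions and kinds of the block. We find that $q^{(N+1)}$ is bounded by a constant times a finite sum of words of length at most $N$, each containing $K$. By Lemma~\ref{l:smooth}, $Kg\le CKg^2$, so each of these words can be lengthened to length exactly $N$.
\end{proof}

\begin{corollary}\label{c:upper}
If $\cV$ is $r$-valued, then $p_1\le Cq^{(N)}$, where $C$ depends also on $r$.
\end{corollary}

\begin{proof}
Since $q^{(n+1)}=q^{(n)}(g+jg)$, Proposition~\ref{p:reduce} gives $q^{(n)}\le C^nq^{(N)}$ for $n\ge N$. Apply Lemma~\ref{l:pattern} with $t=1$ and $n=N\vee(2k+2)$, and sum over all patterns. This gives $p_1\le C_M\sum_{k\ge0}(C\delta^{1/3})^kq^{(N)}$, and the series converges for large $M$.
\end{proof}

\section{Lower bound estimates}\label{s:lower}

The lower bounds use only \eqref{Jw}. Fix $m\ge1$. Keep the $m$-th term of \eqref{dyson} with $t=1$, and restrict $s_1,\dots,s_m$ to $[\frac1{2m+2},\frac1{m+1}]$. By Lemma~\ref{l:u}(ii), there are $a,c\in(0,1)$, depending on $m$, such that
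\begin{equation}\label{mjumps}
p_1\ge c\,\chi_a(\bar J\chi_a)^m .
\end{equation}

\begin{proposition}\label{p:poly}
We have $p_1(x,y)\ge c(1+|x-y|)^{-d-N_0\alpha}$. Moreover, there is $r_0>0$ such that
\begin{equation}\label{upoly}
u_s(x,y)\ge cs^{-d/\alpha}\big(1+s^{-1/\alpha}|x-y|\big)^{-d-N_0\alpha}\qquad\text{if }s^{1/\alpha}\vee|x-y|\le r_0 .
\end{equation}
\end{proposition}

\begin{proof}
Use \eqref{mjumps} with $m=N_0$, the bound $\bar J\ge\kappa^{-1}(K+K^*)$, and Lemma~\ref{l:chain}(i) with $b=\chi_a$. The two outer factors $\chi_a$ change $1+|x-y|$ by a factor of at most $3$. This proves the first claim.

Only jumps of length at most $3A_0(1+|x-y|)$ were used. So the same lower bound holds for the density of $X_1$ on the event that no jump is longer than $L$, provided $L\ge3A_0(1+|x-y|)$. Taking $L=s^{-1/\alpha}$ and rescaling gives \eqref{upoly} with $r_0=1/(6A_0)$.
\end{proof}

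\begin{lemma}\label{l:ulow}
For each $\tau\in(0,1]$ there is $c>0$, depending also on $\tau$, such that for all $n\ge1$,
\[
u_s\ge c^n\chi_{2n}\quad\text{if }s\in[\tau n/2,\tau n],\qquad\text{and}\qquad\int_0^{\tau n/2}u_s\rd s\ge c^ng^n .
\]
\end{lemma}

\begin{proof}
Fix an integer $m\ge r_0^{-\alpha}\vee(4/r_0)$. For $s\in[\tau n/2,\tau n]$, \eqref{upoly} gives $u_{s/(mn)}\ge c\chi_{r_0}$. The first claim follows from the semigroup property and \eqref{chain}.

Next we show that $\int_0^{\tau/2}u_s\rd s\ge cg$. For small $|x-y|$, integrate \eqref{upoly} over $|x-y|^\alpha\le s\le2|x-y|^\alpha$. For the remaining $|x-y|<1$, use the first claim with $n=1$ and $\tau/2$ in place of $\tau$. Finally, the image of Lebesgue measure on $[0,\tau/2]^n$ under summation has density at most $1$. Hence $\int_0^{\tau n/2}u_s\rd s\ge(\int_0^{\tau/2}u_s\rd s)^n$.
\end{proof}

\begin{proposition}\label{p:lower}
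For each $\tau\in(0,1]$ there is $c>0$, depending also on $\tau$, such that $p_{\tau n}\ge c^nq^{(n)}$ for all $n\ge n_0$.
\end{proposition}

\begin{proof}
It suffices to bound each of the $3^{n-1}$ words. Write a word as
\[
g^{k_0}A_1g^{k_1}\cdots A_mg^{k_m},\qquad A_l\in\{K,K^*\},\quad k_l\ge1,\quad\sum_lk_l=n.
\]
If $m=0$, then $g^n\le C^n\chi_n\le C^nu_{\tau n}$ by Lemma~\ref{l:ulow}.

If $m\ge1$, let $i=1$ if $A_1=K$ and $i=0$ if $A_1=K^*$. By Lemma~\ref{l:smooth}, the word does not decrease when $g^{k_i}$ is replaced by $C^n\chi_{2n}$. In \eqref{dyson} with $t=\tau n$, keep the $m$-th term, use $\bar J\ge\kappa^{-1}A_l$ for the $l$-th jump, and impose $s_l\le\tau k_l/2$ for $l\ne i$. Then $s_i\in[\tau n/2,\tau n]$. By Lemma~\ref{l:ulow}, the $i$-th piece contributes at least $c^n\chi_{2n}$, and each other piece at least $c^{k_l}g^{k_l}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
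(i) By scaling we may take $t=1$. Apply Corollary~\ref{c:upper}, and Proposition~\ref{p:lower} with $n=N$ and $\tau=1/N$.

(ii) Proposition~\ref{p:lower} with $\tau=1$ and scaling give $q^{(n)}_{t/n}\le c^{-n}p_t$ for $n\ge n_0$. So $H_\eps(t,\cdot,\cdot)\le p_t$ if $\eps\le c/2$. The upper bound is Proposition~\ref{p:upper}.

By \eqref{cont}, $q^{(N)}$ is continuous in $y$, and so is $H_\eps$ for small $\eps$. Hence all the inequalities hold for every $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:closed}(i) and (ii)]
The lower bound in (i) is Proposition~\ref{p:poly} after scaling. For the upper bound, note that $D(x,y)\le|x-y|$. If $D(x,y)^\alpha\le t$, use \eqref{uhk}. Otherwise use Lemma~\ref{l:one} with $a=0$ and $D=D(x,y)/2$.

For (ii) take $t=1$. Bounded values of $|x-y|$ are covered by (i), so let $|x-y|$ be large. By \eqref{mjumps}, $p_1\ge c\chi_aK\chi_aK^*\chi_a$. If $d=2$, we conclude by Lemma~\ref{l:chain}(iii). If $\cV$ is constant and \eqref{J} holds, then $D(x,y)=\dist(y-x,\cV)$, and Lemma~\ref{l:chain}(ii),(iii) together give $K\chi_aK^*\ge cR^{-d-\alpha}\Delta^{-\alpha}$ for large $R$. The outer factors $\chi_a$ change $R$ and $\Delta$ only by bounded factors.
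\end{proof}

\section{Counterexamples}\label{s:ex}

The idea of the next proof is to place balls $S_0,S_1,\dots$ so that the only cheap way to reach $S_{k+1}$ is a jump from $S_k$.

\begin{proof}[Proof of Theorem~\ref{t:counter}]
\emph{Construction.} We may assume $b<\theta\wedge(\pi/2-\theta)$. Fix $0<b_0<b_1<\dots<b$, and write $e(\psi)=e_1\cos\psi+e_2\sin\psi$. For radii $r_0=0<r_1<r_2<\cdots$ chosen below, put
\[
\omega_k=e\big((-1)^k(\theta+b_k)\big),\qquad x_k=r_k\omega_k,\qquad S_k=B(x_k,3).
\]
Take $\varphi\in C_c^\infty(B(0,3))$ with $0\le\varphi\le1$ and $\varphi=1$ on $B(0,2)$. For part (i), let
\[
\lambda(x)=e\Big(\sum_{k\ge0}(-1)^{k+1}b_{k+2}\,\varphi(x-x_k)\Big).
\]
For part (ii), let $\cV\equiv\Gamma(e_1)$, and for $a\in(0,1]$ put
\[
J_a(z,w)=J^\cV(z,w)+a\sum_{k\ge0}\frac{\1_{S_k}(z)\1_{S_{k+1}}(w)+\1_{S_{k+1}}(z)\1_{S_k}(w)}{|z-w|^{d+\alpha}} .
\]
The balls $S_k$ will be disjoint. So $J_a\asymp J_1$, and all $J_a$ satisfy \eqref{Jw} with $\kappa=2$.

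On $B(x_k,2)$, the angle between $\lambda$ and $\omega_{k+1}$ is $\theta+b_{k+1}-b_{k+2}\in(0,\theta)$. Outside $S_k\cup\bigcup_{i\ge k+2}S_i$, the axis has the form $e((-1)^{k+1}\psi)$ with $-b\le\psi\le b_k$. The angle of such an axis with $\omega_{k+1}$ lies in
\[
[\theta+b_{k+1}-b_k,\ \theta+2b]\subset(\theta,\pi-\theta).
\]
Hence there is $\eta_k\in(0,1/4)$, independent of the radii, such that $B(\omega_{k+1},2\eta_k)$ is contained in the cone attached to $B(x_k,2)$ and misses the cones with all these other axes, including $\Gamma(e_1)$.

Put $\Pi_k=\prod_{i=1}^kr_i^{-d-\alpha}$ and $D_k=\eta_kr_{k+1}/2$. Choose the radii inductively so large that
\[
\eta_kr_{k+1}\ge10(r_k+4),\qquad D_k^{-\alpha}\le\Pi_k/(k+1)!\,.
\]

\smallskip\noindent
\emph{Lower bound.} Consider $J^\cV$ in (i) or $J_1$ in (ii). The jump kernel is at least $cr_{k+1}^{-d-\alpha}$ on $B(x_k,2)\times B(x_{k+1},2)$. By \eqref{mjumps} with $m=1$, we get $p_1\ge cr_{k+1}^{-d-\alpha}$ on $B(x_k,1)\times B(x_{k+1},1)$. The semigroup property gives $c_2>0$ with
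\begin{equation}\label{exlow}
p(k,0,x_k)\ge c_2^k\,\Pi_k\qquad(k\ge1).
\end{equation}

\smallskip\noindent
\emph{Upper bound.} Consider $J^\cV$ in (i) or $J_a$ in (ii). Let $y\in S_{k+1}$, $z\in B(0,D_k)$ and $w\in B(y,D_k)$. Then $(w-z)/r_{k+1}\in B(\omega_{k+1},2\eta_k)$. Also $z\notin S_i$ for $i>k$, and $w\notin S_i$ for $i\ne k+1$. So the jump kernel at $(z,w)$ is at most $|z-w|^{-d-\alpha}$ times $\1_{S_k}(z)$ in (i), and times $a\1_{S_k}(z)\1_{S_{k+1}}(w)$ in (ii).

Put $G_k(t)=\int_0^t\bP^0(X_s\in S_k)\rd s$. In both cases Lemma~\ref{l:one} gives
\begin{equation}\label{exone}
p(t,0,y)\le Cr_{k+1}^{-d-\alpha}\big(t^2D_k^{-\alpha}+G_k(t)\big),\qquad y\in S_{k+1}.
\end{equation}
Now integrate the bound of Lemma~\ref{l:one} over time and over $y\in S_{k+1}$. In (ii) we use that $\int_0^\infty\bP^y(X_s\in S_{k+1})\rd s\le C$, by \eqref{uhk} and $d>\alpha$. We obtain
\[
G_{k+1}(t)\le C_1r_{k+1}^{-d-\alpha}\big(t^3D_k^{-\alpha}+\mu G_k(t)\big),
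\]
where $\mu=t$ in (i), $\mu=a$ in (ii), and $C_1\ge1$ does not depend on $\mu$. Let $\mu\le1$. Since $G_0(t)\le t$ and $D_k^{-\alpha}\le e^{1/\mu}\mu^{k+1}\Pi_k$, induction gives
\[
G_k(t)\le e^{1/\mu}(1+t)^3(2C_1\mu)^k\,\Pi_k .
\]
Fix $\mu\le1$ to be a power of $1/2$ with $2C_1\mu\le c_2/2$. By \eqref{exone}, there is $C_\mu$ such that
\begin{equation}\label{exup}
p(t,0,x_k)\le C_\mu(1+t)^3(c_2/2)^k\,\Pi_k\qquad(k\ge1).
\end{equation}
This holds for $t=\mu$ in (i), and for $a=\mu$ and all $t>0$ in (ii).

\smallskip\noindent
\emph{Conclusion.} In (i), \eqref{exlow} and \eqref{exup} give $p(k,0,x_k)/p(\mu,0,x_k)\ge c2^k$. If $p(2t,x,y)\le Cp(t,x,y)$ held for all $t,x,y$, this ratio would grow at most polynomially as $k$ runs through the powers of $2$. This proves (i).

In (ii), let $p$ and $p'$ be the heat kernels of $J_1$ and $J_\mu$. Then
\[
p(k,0,x_k)/p'(Ak,0,x_k)\ge c2^k(1+Ak)^{-3}\longrightarrow\infty .\qedhere
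\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:closed}(iii)]
We take $\cV(z)=\Gamma(\lambda(z))$ and $J=J^\cV$. Suppose that there are closed sets
\[
\emptyset\ne U_0\subset U_0'\subset U_1\subset\dots\subset U_m\subset U_m'\ne\R^d
\]
with $\dist(U_k,\R^d\setminus U_k')>0$ for all $k$, and such that
\begin{equation}\label{barrier}
J=0\quad\text{on }U_k'\times(\R^d\setminus U_{k+1}),\qquad k<m .
\end{equation}
Started in $U_k$, the process leaves $U_k'$ by time $t$ with probability at most $Ct$, by \eqref{exit}. If $k<m$, it is in $U_{k+1}$ at that exit time, by the L\'evy system formula. The strong Markov property gives $\bP^x(X_t\notin U_m')\le Ct^{m+1}$ for $x\in U_0$. On the other hand, the lower bound in Theorem~\ref{t:closed}(i) with an exponent $N'$ in place of $N_0$ gives $\bP^x(X_t\notin U_m')\ge ct^{N'}$ for small $t$. Hence $N'\ge m+1$. We construct two such fields.

Write $\hat z=(z,1)\in\R^{d+1}$ and regard $\lambda$ as $(\lambda,0)$. For a subspace $W\subset\R^{d+1}$, let $F_W(z)\in[0,\pi/2]$ be the angle between $\hat z$ and $W$. This is a Lipschitz function of $z$. Suppose that $\lambda\perp z$ and $w\in z+\Gamma(\lambda)$. By \eqref{inball}, $|w-z-s\lambda|<|s|\sin\theta$ for some $s\in\R$. Define $\phi\in[0,\pi/2)$ by $\tan\phi=|s|/|\hat z|$. Then $|s|=|\hat z+s\lambda|\sin\phi$, so
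\begin{equation}\label{angle}
|F_W(w)-F_W(z+s\lambda)|\le\arcsin(\sin\phi\sin\theta)\le\theta .
\end{equation}

\smallskip\noindent
\emph{First field.} Write $z=(z',z'')\in\R^2\times\R^{d-2}$, and let $F=F_W$ with $W=\{z'=0\}$. Both factors have dimension at least two. So there is a Borel unit field $\lambda=(\lambda',\lambda'')$ with $\lambda'\perp z'$, $\lambda''\perp z''$ and $|\lambda'|=\sin F(z)$. Then $F(z+s\lambda(z))=F(z)$ for all $s$. By \eqref{angle}, no jump changes $F$ by more than $\theta$.

Let $m$ be the largest integer less than $\pi/(2\theta)$. For small $\xi>0$, the sets
\[
U_k=\{F\le k(\theta+\xi)\},\qquad U_k'=\{F\le k(\theta+\xi)+\xi\}
\]
have the required properties. Hence $N'\ge\pi/(2\theta)$.

\smallskip\noindent
\emph{Second field.} Let $W_k$ be spanned by $e_1,\dots,e_{2k}$ and $e_{d+1}$, and put $f_k=\sin^2F_{W_k}$, so that $f_{k+1}\le f_k$. Let $\lambda\perp z$ and $w\in z+\Gamma(\lambda)$. If $\lambda\in W_k$, then $f_k(z+s\lambda)=f_k(z)\cos^2\phi$. By \eqref{angle} and the Cauchy--Schwarz inequality,
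\[
f_k(w)\le\big(f_k(z)^{1/2}\cos\phi+\sin\theta\sin\phi\big)^2\le f_k(z)+\sin^2\theta .
\]
If instead $\lambda\perp W_k$, the same argument for $W_k^\perp$ gives $f_k(w)\ge f_k(z)-\sin^2\theta$.

Let $m$ be the largest integer with $m\sin^2\theta<1$ and $2m+2\le d$. Choose $\xi>0$ so that $\sigma:=\sin^2\theta+\xi$ satisfies $m\sigma+\xi<1$, and put
\[
U_k=\{f_k\le k\sigma\},\qquad U_k'=\{f_k\le k\sigma+\xi\}.
\]
Let $l(z)$ be the least $l<m$ with $z\in U_l'$, or $l(z)=m$ if there is none. Choose a Borel unit field with $\lambda(z)\perp z$ and $\lambda(z)$ in the span of $e_{2l(z)+1}$ and $e_{2l(z)+2}$.

Let $k<m$, $z\in U_k'$ and $w\notin U_{k+1}$. Then $\lambda(z)\in W_{k+1}$ and $\lambda(w)\perp W_k$. If $w\in z+\cV(z)$, we would have $f_{k+1}(w)\le(k+1)\sigma$. If $z\in w+\cV(w)$, we would have $f_k(z)\ge f_{k+1}(w)-\sin^2\theta>k\sigma+\xi$. Both are false, so \eqref{barrier} holds. Hence $N'\ge m+1\ge(\sin\theta)^{-2}\wedge\lfloor d/2\rfloor$.
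\end{proof}

\end{document}
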